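\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\MW{{\mathcal E}^{\rm MW}}
\newcommand\so{\mathfrak{so}}
\newcommand\n{{\mathsf n}}
\newcommand\bd{{\boldsymbol\delta}}
\newcommand\mes{\operatorname{mes}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\Hess{\operatorname{Hess}}

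\begin{document}

\title{Sharp spectral asymptotics for even-dimensional Schr\"odinger operators with a strong generic magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the magnetic Schr\"odinger operator in even dimension $d\ge6$, with Planck parameter $h$ and coupling parameter $1\le\mu\le Ch^{-1}$. For every metric and an open dense set of magnetic fields of full rank we prove the magnetic Weyl formula with remainder $O(\mu^{-1}h^{1-d})$. This estimate was conjectured by Ivrii, who proved it for $d=2,4$. When the field is allowed to degenerate, we obtain $O(h^{1-d})$ in the generic case. For almost all data we also obtain the conjectured $O(\mu^{-1/2}h^{1-d})$ away from a closed null subset of the hypersurface of degeneration.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\setcounter{subsection}{-1}
\subsection{Preface}

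Our subject is the operator
\begin{equation}
H=\sum_{j,k}P_jg^{jk}(x)P_k-V(x),\qquad P_j=hD_j-\mu A_j(x),
\label{op}
\end{equation}
in even dimension $d=2r$. In general the remainder in its local spectral asymptotics can be as large as $\mu h^{1-d}$. In even dimension, however, a strong field confines the particle, and the remainder can be smaller than the non-magnetic $O(h^{1-d})$. In \cite{I1} Ivrii showed that for $d=2$ a gain survives a generic degeneration of the field, and he singled out higher even dimensions as the next problem. He later formulated the expected answer.

\medskip\noindent
{\bf Conjecture} (\cite[Conjecture 1(iii)]{I3}). \emph{Let $d$ be even, $\mu\le Ch^{-1}$, and let the metric be fixed. For $(A,V)$ outside a closed nowhere dense set the magnetic Weyl formula holds with remainder $O(\mu^{-1}h^{1-d})$ if the field has full rank everywhere, and with remainder $O(\mu^{-1/2}h^{1-d})$ otherwise.}

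\medskip
He treated $d=2$ in \cite{I1,I5} and $d=4$ in \cite{I2,I3}, in some cases with correction terms. For $d\ge6$ the estimate $O(\mu^{-1}h^{1-d})$ is known under a microhyperbolicity condition \cite{I4}; the revised version of \cite{I4} also studies certain degenerations of this condition. Like the absence of critical points, microhyperbolicity is stable but not generic. In high dimension it fails on sets which meet multiple frequencies and resonances, where canonical forms become hard to use. We know of no sharp result for fields of variable rank when $d\ge6$.

We prove the full-rank statement of the conjecture in all the remaining dimensions, and a part of the other statement. We do not use microlocal canonical forms, and resonances play no role. Instead we move the point $x$ along a curve, chosen so that the operator seen from $x$ increases, and average along this curve.

The averaging comes from the theory of random operators \cite{CHM}, and we carry it out with the Taylor expansions of \cite{JMP}. The corrected coordinates, the near-conservation of the squared field intensity, the scaling functions and the successive approximations are taken from Ivrii's papers.

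\subsection{Assumptions and notations}

The real coefficients $g=(g^{jk})>0$, $A$, $V$ are smooth in the closed ball $\bar B(0,1)\subset\bR^d$ and do not depend on $h,\mu$. We give them the $C^\infty$ topology. The operator $H$ is self-adjoint in $L^2$ of a domain or manifold containing this ball, is given there by (\ref{op}), and satisfies $H\ge-C_0$. We always assume that
\begin{equation}
0<h\le1,\qquad \mu\ge1,\qquad b:=\mu h\le C_0 .
\label{range}
\end{equation}
Constants do not depend on $h$ or $\mu$.

Let $F_{jk}=\partial_jA_k-\partial_kA_j$ and $\Sigma=\{\det F=0\}$. Let $\pm if_j$, $0\le f_1\le\dots\le f_r$, be the eigenvalues of $gF$. Denote by $e(x,y,0)$ the kernel of the spectral projector of $H$ onto $(-\infty,0)$. The \emph{magnetic Weyl expression} $\MW(x)$ is the diagonal value of the same kernel for the operator on $\bR^d$ with $g,F,V$ frozen at $x$. Outside $\Sigma$ it equals
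\begin{equation}
\Bigl(\frac{\mu}{2\pi h}\Bigr)^r\frac{f_1\cdots f_r}{\sqrt{\det g}}\;
\#\Bigl\{\alpha\in\bZ_{\ge0}^r:\ \mu h\sum_j(2\alpha_j+1)f_j<V\Bigr\}.
\end{equation}
For a fixed real $\psi\in C_0^\infty(B(0,\frac12))$ we estimate
\begin{equation}
\cR=\Bigl|\int\bigl(e(x,x,0)-\MW(x)\bigr)\psi(x)\,dx\Bigr| .
\end{equation}

\subsection{Results}

\begin{theorem}\label{main}
Let $d\ge6$ be even. Fix $g$ and $V$ with $|V|+|\nabla V|>0$. Among the vector potentials with $\Sigma=\emptyset$ there is an open dense set for which
\begin{equation}
\cR\le C\mu^{-1}h^{1-d}
\label{sharp}
\end{equation}
for every $\psi$, in the whole range $(\ref{range})$. The estimate persists under small perturbations of $(g,A,V)$.
\end{theorem}

Thus $V$ need not be perturbed; for example, it may be a nonzero constant. The order in (\ref{sharp}) cannot be improved when $\mu h\asymp1$ (subsection \ref{closed}).

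\begin{theorem}\label{degen}
Let $d\ge6$ be even. Fix $g$ and $V>0$, and impose no condition on the rank of $F$.

\smallskip\noindent
(i) For an open dense set of vector potentials $\cR\le Ch^{1-d}$.

\smallskip\noindent
(ii) Take any $A$ and replace $(A,V)$ by $(A+p,Ve^l)$, where $p$ is a polynomial vector potential of degree at most $3$ and $l$ is a linear function. For almost every $p$, and then for almost every $l$, there is a closed set $\Sigma'\subset\Sigma$ of zero $(d-1)$-dimensional measure such that
\begin{equation}
\cR\le C\mu^{-1/2}h^{1-d}\qquad\text{if}\quad\supp\psi\cap\Sigma'=\emptyset .
\label{half}
\end{equation}
\end{theorem}

Statement (ii) rests on a result valid for arbitrary degenerations. We say that $H$ is \emph{monotone} at a point if there are a number $\kappa$ and a smooth vector field $X$ near this point such that the Lie derivative $\mathcal L_XF$ of the magnetic $2$-form vanishes identically and, at the point,
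\begin{equation}
\mathcal L_Xg-\kappa g>0,\qquad \kappa V-XV>0 .
\label{mono}
\end{equation}
Here $g$ is the contravariant tensor $(g^{jk})$. For $V>0$ such a $\kappa$ exists if and only if $\mathcal L_X(g/V)>0$.

\begin{theorem}\label{monothm}
Let $d$ be even and let $H$ be monotone at each point of $\supp\psi$. Then
\begin{equation}
\cR\le Ch^{1-d}\int_{B(0,1/2)}(1+\mu\det F)^{-2/3}\,dx .
\label{detest}
\end{equation}
If also $\supp\psi\cap\Sigma=\emptyset$, then $(\ref{sharp})$ holds.
\end{theorem}

The last sentence is essentially contained in \cite{I4}.

\subsection{Plan}

In Section 1 we introduce a scaling function $\ell$ which measures microhyperbolicity, and show that generically it is seldom small. Section 2 estimates how $e(x,x,0)$ depends on the operator outside a small ball. In Section 3 we average along curves and prove Theorem \ref{main} for $V>0$. Section 4 deals with degenerating fields. Section 5 treats vanishing $V$ and closed manifolds, and says what remains open.

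\section{Geometry of the magnetic field}

\subsection{Scaling function}

Let $\cK\subset B(0,1)$ be a compact set on which $V>0$. The columns of $E=V^{-1/2}g^{1/2}$ form an orthonormal frame for the Jacobi metric $Vg^{-1}$. The matrix $\Phi=E^TFE\in\so(d)$ has eigenvalues $\pm i\phi_j$, where $\phi_j=f_j/V$. Put
\[
\gamma=\phi_1,\qquad \beta=\min(\phi_1,\ \phi_2-\phi_1,\ \dots,\ \phi_r-\phi_{r-1}).
\]
With the scalar product $\langle\xi,\xi'\rangle=\sum_{j<k}\xi_{jk}\xi'_{jk}$ on $\so(d)$, define
\begin{equation}
\ell(x)=\min_{\xi\in\so(d),\,|\xi|=1}\Bigl(|[\Phi,\xi]|^2+\sum_j\langle\partial_j\Phi,\xi\rangle^2\Bigr)^{1/2}.
\label{ell}
\end{equation}
All three functions are Lipschitz. Where $\beta>0$, the inequality $\ell>0$ means that the gradients $\nabla(f_j/V)$ are linearly independent.

\begin{proposition}\label{flow}
Let $c>0$, and then $c'>0$, be small enough. Let $\bar x\in\cK$, $\ell=\ell(\bar x)>0$ and $\epsilon=c'\ell^2$. There are a flow $x\mapsto x_t$ and orthogonal matrices $O_t(x)$, defined for $x\in B(\bar x,c\ell/2)$ and $|t|\le1$, such that $|x_t-x|\le c\ell/8$ and
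\begin{equation}
O_t^T\Phi(x_t)O_t=e^{2\epsilon t}\Phi(x),\qquad
|\partial_t^jx_t|+|\partial_t^jO_t|\le C_j\ell\quad(j\ge1).
\label{conj}
\end{equation}
The Jacobian of the flow is bounded together with its $t$-derivatives.
\end{proposition}

\begin{proof}
Consider the linear map $\mathcal M_x(X,\Omega)=\sum_jX^j\partial_j\Phi+[\Phi,\Omega]$ from $\bR^d\times\so(d)$ to $\so(d)$. By (\ref{ell}), $\ell(x)=\min_{|\xi|=1}|\mathcal M_x^*\xi|$. So $\mathcal M_{\bar x}$ has a right inverse $\mathcal I$ of norm $\ell^{-1}$. In $B(\bar x,c\ell)$ put
\[
(X,\Omega)=2\,\mathcal I(\mathcal M_x\mathcal I)^{-1}\Phi(x).
\]
Then $\mathcal M_x(X,\Omega)=2\Phi$ and $|\partial^\alpha(X,\Omega)|\le C_\alpha\ell^{-1-|\alpha|}$. Solve $\dot x_t=\epsilon X(x_t)$ and $\dot O_t=\epsilon\Omega(x_t)O_t$ with $O_0=I$. The derivative of $O_t^T\Phi(x_t)O_t$ is $2\epsilon$ times this matrix. The bounds follow from those for $(X,\Omega)$.
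\end{proof}

\subsection{Generic case}

We call a property \emph{generic} if, for any $(g,A,V)$ and almost every polynomial vector potential $p$ of degree at most $3$, it holds in a neighbourhood of $(g,A+p,V)$. For fixed $g,V$ it then holds on an open dense set of vector potentials.

\begin{proposition}\label{measure}
Generically there is $C$ such that for all $\delta,\delta'>0$
\begin{align}
&\mes\{x\in\cK:\ \ell\le\delta,\ \beta\le\delta'\}\le C\delta^{r+1}\delta',\label{mes1}\\
&\mes\{x\in\cK:\ \phi_1\cdots\phi_r\le\delta\}\le C\delta .\label{mes2}
\end{align}
\end{proposition}

We prove these bounds in the space of jets and pull them back by the following lemma. It adapts the familiar argument that log canonical thresholds survive generic restriction.

\begin{lemma}\label{transfer}
Let $D\subset\bR^n$ be a closed ball. Let $w_1,\dots,w_m\ge0$ be continuous semialgebraic functions on $D$ which vanish only on a null set. There are finitely many analytic maps of closed cubes into $D$ with the following property. If a smooth map $j$ of a neighbourhood of $\cK$ into $D$ is transversal to all of them over $\cK$, then for all $\delta_i>0$
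\[
\mes\{x\in\cK:\ w_i(j(x))\le\delta_i\ \forall i\}\le C\mes\{\zeta\in D:\ w_i(\zeta)\le C\delta_i\ \forall i\}.
\]
\end{lemma}

\begin{proof}
By the uniformization theorem \cite[Theorem 0.1]{BM1}, the graph of $(w_i)$ is the image of a compact $n$-dimensional analytic manifold under an analytic map. Let $\pi$ be the induced map onto $D$. Discard the components on which $\det d\pi\equiv0$. The image of the others is compact and of full measure, so it is still $D$.

By resolution of singularities \cite[Theorem 1.10]{BM2}, after blowing up we may assume that all $w_i\circ\pi$ and $\det d\pi$ are locally monomials times non-vanishing functions. Cover the manifold by finitely many closed coordinate cubes near which this holds. The required maps are the restrictions of $\pi$ to the intersections of these cubes with all coordinate subspaces, the whole space included.

By transversality, $Z=\{(x,y):j(x)=\pi(y)\}$ is a smooth $d$-manifold near its compact part over $\cK$. Take a point of that part, and let $I$ list the coordinates $y_i$ which vanish there. Transversality to $\pi|_{\{y_I=0\}}$ says that $y_I$ is part of a coordinate system on $Z$. Since $Z$ is a regular level set of $j(x)-\pi(y)$, the Jacobian of the projection $Z\to\bR^d$ is comparable to the complementary minor $\det d\pi$.

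Near our point $w_i\circ\pi\asymp|y_I^{a_i}|$ and $|\det d\pi|\asymp|y_I^{a}|$. Thus the left-hand side is bounded by a finite sum of integrals
\[
C\int_{\{|y_I|\le c,\ |y_I^{a_i}|\le C\delta_i\ \forall i\}}|y_I^a|\,dy_I .
\]
The number of isolated points in a fibre of $\pi$ is bounded \cite[Theorem 3.14]{BM1}. So the area formula for $\pi$ bounds each integral by the right-hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
Let $J$ be the space of pairs $(\Phi,\Psi)$, where $\Phi\in\so(d)$ and $\Psi\in\so(d)^d$ satisfies $\Psi_{i,jk}+\Psi_{j,ki}+\Psi_{k,ij}=0$. Let $j(x)\in J$ consist of the components, in the frame $E$, of $F$ and of its covariant derivative for the Jacobi metric.

Define $\ell$ on $J$ by (\ref{ell}) with $\Psi_j$ in place of $\partial_j\Phi$. The connection terms are commutators with $\Phi$, and their scalar products with $\xi$ are $O(|[\Phi,\xi]|)$. Hence $\ell(x)\asymp\ell(j(x))$. For each $x$ the map $p\mapsto j(x)$ is affine and onto. So the transversality in Lemma \ref{transfer} is generic by Sard's theorem, and it is enough to prove both bounds in a ball of $J$.

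We need the following remark:
\begin{equation}
\text{for $\xi\ne0$, every homogeneous polynomial has the form }\langle dp,\xi\rangle,
\label{onto}
\end{equation}
where $p$ is a homogeneous polynomial $1$-form. Indeed, if $p$ has a single, suitably chosen, nonzero component, then $\langle dp,\xi\rangle$ is a directional derivative of that component. In particular $\Psi\mapsto\langle\Psi,\xi\rangle\in\bR^d$ is onto, uniformly for $|\xi|\asymp1$.

Let $n=\dim\so(d)$ and $\Pi=\prod_{i<j}(\phi_i^2-\phi_j^2)^2$. Fix $\Phi$ with $\Pi\ne0$. The singular values of $\ad_\Phi$ are $0$, repeated $r$ times, and $|\phi_i\pm\phi_j|$, each repeated twice. Therefore the set of $(\xi,\Psi)$ with
\[
\tfrac14\le|\xi|\le2,\qquad |[\Phi,\xi]|+|\langle\Psi,\xi\rangle|\le C\delta
\]
has measure at most $C\delta^{n-r}\Pi^{-1}\delta^d$. If $\ell(\Phi,\Psi)\le\delta\le\frac14$, its section over $\Psi$ contains the $\delta$-neighbourhood of a segment of length $\frac12$. That section has measure at least $c\delta^{n-1}$. Thus
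\[
\mes\{\Psi:\ \ell(\Phi,\Psi)\le\delta\}\le C\delta^{r+1}\Pi^{-1}.
\]
By Weyl's integration formula, Lebesgue measure on $\so(d)$ projects to $c\,\Pi\,d\phi_1\cdots d\phi_r$. The factor $\Pi$ cancels, and (\ref{mes1}) follows. Since $\Pi\le C(\phi_2\cdots\phi_r)^4$, integration in $\phi_1$ gives (\ref{mes2}).
\end{proof}

\subsection{Dimension six}

For $d=6$ the bound (\ref{mes1}) will be borderline, and we need one more property.

\begin{proposition}\label{hessian}
Let $d=6$. Generically there is $c>0$ with the following property. If $x\in\cK$, $\beta(x)>0$, $a\in S^2$ and $|\nabla(a\cdot\phi)(x)|\le c\beta(x)$, then $\Hess(a\cdot\phi)(x)$ has at most one eigenvalue in $[-c,c]$.
\end{proposition}

\begin{proof}
Since the gradient is small, we may use the covariant Hessian. Let $\xi$ be the gradient of the function $\Phi\mapsto a\cdot\phi$. It lies on the unit sphere $\mathbb S\subset\so(6)$. We have
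\[
\nabla(a\cdot\phi)=\langle\Psi,\xi\rangle,\qquad
\Hess(a\cdot\phi)=\langle\nabla^2F,\xi\rangle+N(\Phi,\Psi,a).
\]
Here $\nabla^2$ is symmetrized. The matrix $N$ is semialgebraic, and it is quadratic in $\Psi$ with coefficients $O(\beta^{-1})$.

Let $\mathbb L$ be the compact manifold of Lagrangian subspaces of $\bR^6\times\bR^6$. Consider the points $(\Phi,\Psi,\xi,\operatorname{graph}N)$ with $\beta>0$, $a\in S^2$ and $\langle\Psi,\xi\rangle=0$. Let $\cS$ be their closure in $J\times\mathbb S\times\mathbb L$. It is semialgebraic, of dimension at most $\dim J+2-6$. Call $x$ \emph{bad} if for some $(\xi,\Lambda)$
\[
(j(x),\xi,\Lambda)\in\cS,\qquad
\dim\bigl(\Lambda\cap\operatorname{graph}(-\langle\nabla^2F(x),\xi\rangle)\bigr)\ge2 .
\]
For fixed $\Lambda$ the second condition has codimension at least $3$ among symmetric matrices. By (\ref{onto}), applied to cubic forms in normal coordinates, the map
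\[
(x,p,\xi,\Lambda)\mapsto\bigl(j(x),\xi,\Lambda,\langle\nabla^2F(x),\xi\rangle\bigr)
\]
is a submersion. So the bad quadruples lie in finitely many manifolds of dimension at most $6+\dim\{p\}-4-3$. Thus for almost every $p$ there are no bad points in $\cK$. By compactness this is an open condition.

Suppose that no $c$ works, and take a sequence of counterexamples with $c\to0$. Change $\Psi$ by $o(\beta)$ so that $\langle\Psi,\xi\rangle=0$. This changes $N$ by $o(1)$. Then $Nv=-\langle\nabla^2F,\xi\rangle v+o(1)$ for two orthonormal vectors $v$. A convergent subsequence produces a bad point.
\end{proof}

\section{Quantum dynamics}

\subsection{Preliminary notes}

In this section $P_j=hD_j-\mu A_j(y)$ act on all of $\bR^d$, and $F$ is bounded with all its derivatives. For $h\le\rho\le C$ let $\cD^m_\rho$ be the class of operators $\sum_{|\alpha|\le m}c_\alpha(y)P^\alpha$ whose coefficients have all derivatives $(\rho\partial)^{\alpha'}c_\alpha$ uniformly bounded. Put $\cD^m=\cD^m_h$. Let $\|v\|_n=\sum_{|\alpha|\le n}\|P^\alpha v\|$, and let $\|\cdot\|_{-n}$ be the dual norm. An operator $W$ has \emph{order $m$ and norm at most $N$} if $\|Wv\|_n\le C_nN\|v\|_{n+m}$ for all even $n$.

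A \emph{model operator} is a symmetric $K\in\cD^2$ with uniformly positive principal part. On any ball of radius $h$, a gauge transformation and a dilation make it uniformly elliptic with bounded coefficients, because $b\le C_0$. So the usual elliptic estimates hold uniformly. In particular $K$ is essentially self-adjoint, $K\ge1-M$ for a fixed $M>1$, and $\|v\|_n\asymp\|(K+M)^{n/2}v\|$. The normalized Dirac function $\bd=h^{d/2}\delta_0$ satisfies $\|\bd\|_{-n}\le C$ for $n>d/2$.

Put $S=(K+M)^{-1}$, $R=R(z)=(K-z)^{-1}$, $u=S^d\bd$, and
\begin{equation}
\n=h^de_K(0,0,0),\qquad G(z)=\langle Ru,u\rangle,\qquad
\sigma(\tau)=\tau\operatorname{Im}G(i\tau)=\tau^2\|R(i\tau)u\|^2 .
\end{equation}
The function $\sigma(\tau)$ increases and $\sigma(\tau)/\tau^2$ decreases. We also use
\[
\sigma^*(\tau)=\sum_{|\alpha|\le2}\tau^2\|R(i\tau)S^dP^\alpha\bd\|^2 .
\]

Let $\tilde K\ge1-M$ be any self-adjoint operator which acts as $K$ in a ball of radius at least $h$ about $0$. By interior regularity the formula $\langle v,\tilde u\rangle=h^{d/2}(\tilde S^dv)(0)$ defines $\tilde u$ with $\|\tilde u\|\le C$. So $\tilde\n,\tilde G,\tilde\sigma$ are defined too, and $\tilde\n\le C$. In particular
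\begin{equation}
e(x,x,0)+\MW(x)\le Ch^{-d}.
\label{trivial}
\end{equation}

Let $\Gamma$ be the positively oriented boundary of the rectangle $[-M,0]+i[-1,1]$, and let $\Gamma_\eta=\Gamma\setminus[-i\eta,i\eta]$. For $z\in\Gamma$ put $\tau=\min\bigl(1,\dist(z,[1-M,\infty))\bigr)$. We use a variant of Pleijel's formula \cite{Pl}: for $0<\eta\le1$
\begin{equation}
\n=-\frac1{2\pi i}\int_{\Gamma_\eta}(z+M)^{2d}G(z)\,dz-\frac{M^{2d}}\pi\,\eta\operatorname{Re}G(i\eta)+O\bigl(\sigma(\eta)+\eta\bigr).
\label{pleijel}
\end{equation}
To see it, write $(\lambda+M)^{2d}1_{\{\lambda<0\}}$ as a Cauchy integral over $\Gamma$. The omitted segment contributes $-\pi^{-1}M^{2d}\arctan(\eta/\lambda)+O(\eta)$, and
\[
\arctan\frac\eta\lambda=\frac{\eta\lambda}{\lambda^2+\eta^2}+O\Bigl(\frac{\eta^2}{\lambda^2+\eta^2}\Bigr).
\]
Now integrate against the spectral measure of $u$. An atom at $\lambda=0$ is absorbed by $\sigma(\eta)$. The formula holds for $\tilde K$ as well.

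Finally, suppose that a function $Y$ and a vector field $X$ satisfy $\partial_kY=\sum_jX^jF_{jk}$. Since $[P_j,P_k]=i\mu hF_{jk}$, the \emph{corrected function} $\hat Y=Y-\mu^{-1}X\cdot P$ satisfies
\begin{equation}
[\hat Y,P_k]=-\frac{ih}\mu\sum_j(\partial_kX^j)P_j,\qquad [\hat Y,c(y)]=\frac{ih}\mu\,Xc .
\label{corrected}
\end{equation}

\subsection{Confinement}

In the next statement $h/\eta$ is a time for which the particle stays in the ball.

\begin{proposition}\label{local}
Let $K\in\cD^2_\rho$ be a model operator, $\rho\ge h$. Let $\tilde K\ge1-M$ be self-adjoint and act as $K$ in $B(0,4\rho)$. Then
\[
|\tilde\n-\n|\le C\bigl(\sigma(\eta)+\eta\bigr)
\]
in each of the following cases:

\smallskip\noindent
(a) $\eta=h/\rho$;

\smallskip\noindent
(b) $\eta=h/(\mu\gamma\rho^2)$, provided $|(\rho\partial)^\alpha F^{-1}|\le C_\alpha\gamma^{-1}$ in $B(0,4\rho)$;

\smallskip\noindent
(c) $\eta=h\omega^{-2/3}$ with $\omega=1+\mu\det F(0)$, provided $\rho\asymp1$ and $\sigma$ is replaced by $\sigma^*$.
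\end{proposition}

\begin{proof}
We may assume $\eta<1$. Take cut-off functions $\theta,\theta_1$ at scale $\rho$. Let $\theta=1$ near $0$ and $\supp\theta\subset B(0,\rho)$. Let $\theta_1=1$ in $B(0,2\rho)$ and $\supp\theta_1\subset B(0,3\rho)$. For $z\in\Gamma$ with $\tau\ge\eta$ put $f=S^{2d}R$ and $w=f\bd$.

\smallskip\noindent
(i) Suppose that commutation with $Q_i$ maps $\cD^2_\rho$ into $\eta_i\cD^2_\rho$, $i=1,2$. Apply the rule $[Q,R]=-R[Q,K]R$ to every resolvent in $f$. Each term of $\ad_{Q_1}\ad_{Q_2}f$ ends with $R$. What precedes this factor has order $-4d$ and contains at most two more factors $R$. Hence
\begin{equation}
\|(\ad_{Q_1}\ad_{Q_2}f)v\|\le C\eta_1\eta_2\tau^{-2}\|RS^dv\| .
\label{double}
\end{equation}

In case (a) put $\Theta=\theta_1$ and $Q=1-\theta$. In case (b) put $\Theta=\hat\theta_1$ and $Q=1-\hat\theta$. In both cases commutation with $\Theta$ or $Q$ gains the factor $\eta$; in case (b) this is (\ref{corrected}). Since $Q\bd=0$, for $|y|>\rho$ we have $w=Q^2w=(\ad_Q^2f)\bd$. Thus
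\[
\|w\|_{L^2(|y|>\rho)}\le C\eta^2\tau^{-2}\|Ru\| .
\]

In case (c) put $\Theta=\theta_1$ and $Q'=1-\theta$. Both gain the factor $h$. Let $Y=\theta\det F=\theta(\Pf F)^2$. The form $dY$ is divisible by $\Pf F$, and $(\Pf F)F^{-1}$ is a skew-symmetric polynomial in $F$. So $Y$ has a smooth bounded field $X$, and $XY=0$. By (\ref{corrected}), the operator
\[
Q=1-\omega^{-1}(\theta+\mu\hat Y)
\]
gains the factor $h/\omega$. Near $0$ it equals $\omega^{-1}\bigl(\mu(Y(0)-Y)+X\cdot P\bigr)$, and the two summands commute. Hence $Q^n\bd=\omega^{-n}(X\cdot P)^n\bd$. These distributions are annihilated by $Q'$. So for $|y|>\rho$
\[
w=Q^2w=(\ad_Q^2f)\bd+2(\ad_{Q'}\ad_Qf)Q\bd+(\ad_{Q'}^2f)Q^2\bd .
\]
By (\ref{double}) the norm of each term is at most $C(h/\omega)^2\tau^{-2}\sum_{|\alpha|\le2}\|RS^dP^\alpha\bd\|$. Note that $h(h/\omega)^2=\eta^3$.

\smallskip\noindent
(ii) In all three cases
\[
(K-z)(K+M)^{2d}\,\Theta w=\bd+w',\qquad w'=[(K-z)(K+M)^{2d},\Theta]\,w .
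\]
The function $w'$ is supported in $\{2\rho\le|y|\le3\rho\}$. In the $h$-neighbourhood of this set $w$ solves a homogeneous elliptic equation. Interior estimates, step (i) and the bound $\eta\|Ru\|\le C\sigma(\eta)^{1/2}$ give
\[
\|w'\|\le C\eta^2\tau^{-2}\sigma(\eta)^{1/2}.
\]
Here and below $\sigma$ means $\sigma^*$ in case (c).

Test the equation against $\tilde R^*\tilde S^{2d}v$, where $v$ has bounded spectrum for $\tilde K$. This gives $\Theta w=\tilde R\tilde S^d\tilde u+\tilde R\tilde S^{2d}w'$. Evaluating at $0$, we obtain
\[
|G(z)-\tilde G(z)|\le\|w'\|\,\|\tilde R^*\tilde u\|\le C\eta\tau^{-2}\sqrt{\sigma(\eta)\tilde\sigma(\eta)} .
\]
At $z=i\eta$ this yields $\tilde\sigma\le\sigma+C\sqrt{\sigma\tilde\sigma}$, so $\tilde\sigma(\eta)\le C\sigma(\eta)$. Now subtract the formulas (\ref{pleijel}) for $K$ and $\tilde K$, and use $\int_{\Gamma_\eta}\eta\tau^{-2}|dz|\le C$.
\end{proof}

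\section{Calculations}

\subsection{Monotone families}

Let $K_t$, $|t|\le1$, be model operators built from the same $P$, and let $0<\epsilon\le1$. We call the family \emph{$\epsilon$-monotone} if
\begin{equation}
\partial_t^jK_t\in\epsilon\cD^2\quad(j\ge1),\qquad
\langle(\partial_tK_t)v,v\rangle\ge c\epsilon\|v\|_1^2 .
\label{monofam}
\end{equation}
Below $\chi$ is a real function supported in $[-\frac12,\frac12]$, uniformly bounded with all its derivatives.

Let the vector potential be linear, with a constant field $\Phi$ whose least frequency is $\gamma$. Our pilot model is
\[
K_t^0=e^{\epsilon t}|P|^2-e^{-\epsilon t},\qquad |P|^2=\sum_jP_j^2 .
\]
We mark its objects by the superscript $0$ and put $\nu(\tau)=\tau+\sigma_0^0(\tau)$.

The measure $h^d\,de_{|P|^2}(0,0,\lambda)$ is the convolution of $r$ two-dimensional Landau measures. One of them gives mass at most $C(\tau+b\gamma)$ to each interval of length $\tau$. Hence
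\begin{equation}
\nu(\tau)\le C(\tau+b\gamma).
\label{nu}
\end{equation}

\begin{proposition}\label{average}
Let $K_t=K_t^0+\Delta_1+\Delta_2$ be $\epsilon$-monotone, and let $\Delta_1$ anticommute with the reflection $y\mapsto-y$. Suppose that for some $L\ge h$ the coefficients $c$ of $\Delta_j\in\cD^2$ vanish for $|y|\ge L$ and satisfy
\[
|\partial_t^n(h\partial_y)^\alpha c|\le C_{n\alpha}\bigl((|y|+h)/L\bigr)^j .
\]
Put
\[
\cP=\int_\epsilon^\infty\frac{h^2\nu(\tau)\,d\tau}{L^2(\tau+b\gamma)^2\tau^3}.
\]
Then for $0<\eta\le\epsilon$
\begin{equation}
\Bigl|\int\chi(t)(\n_t-\n_t^0)\,dt\Bigr|\le C\cP,\qquad
\int_{-1/2}^{1/2}\sigma_t(\eta)\,dt\le C\frac\eta\epsilon\bigl(\nu(\epsilon)+\cP\bigr).
\label{avg}
\end{equation}
\end{proposition}

\begin{proof}
(i) \emph{Continuation in $t$.} For any family $f_t$ put
\[
f_{t,s}=\sum_{j\le N}\frac{(-is)^j}{j!}\partial_t^jf_t,\qquad\text{so that}\qquad
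(\partial_s+i\partial_t)f_{t,s}=i\frac{(-is)^N}{N!}\partial_t^{N+1}f_t .
\]
Let $z\in\Gamma$, $\operatorname{Im}z>0$, and $0<s\le s_0$ with $s_0$ small. In this proof $R=(K_{t,s}-z)^{-1}$ and $S=(K_{t,s}+M)^{-1}$.

By (\ref{monofam}), $\operatorname{Im}K_{t,s}\le-cs\epsilon$. So $\|R\|\le C/(\tau+s\epsilon)$ for $z=i\tau$. On the other sides of $\Gamma$ the Neumann series gives $\|R\|\le C$. By elliptic estimates and duality, $R$ has order $-2$ with the same bounds, and $S$ has order $-2$ and bounded norm.

Put $\bar\tau=\tau+\epsilon$ and $Z=\partial_t^{N+1}K_t\in\epsilon\cD^2$. We write $\lesssim$ for inequalities valid up to a factor $Cs^{-N_0}$, where $N_0$ depends only on $d$. We take $N$ larger than all the exponents $N_0$ which occur. Thus $R$ has norm $\lesssim\bar\tau^{-1}$ and $RZ$ has norm $\lesssim1$.

Multiply $\chi_{t,s}\langle S^dRS^d\bd,\bd\rangle$ by a function of $s$ which is $1$ near $0$ and $0$ near $s_0$. Apply $\partial_s+i\partial_t$ and integrate. This gives
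\begin{equation}
\int\chi(t)G_t(z)\,dt=\sum_W\iint a_W(t,s)\langle W\bd,\bd\rangle\,dt\,ds,\qquad |a_W|\le Cs^N .
\label{stokes}
\end{equation}
Here $W$ is the word $S^dRS^d$, or is obtained from it by replacing one factor $R$ or $S$ by $RZR$ or $SZS$. The same formula, with the same $a_W$, holds for the pilot model. Every subword of $W$ has norm $\lesssim\bar\tau^{-1}$.

\smallskip\noindent
(ii) \emph{Estimates for the pilot model.} Put $\Lambda=h/(\bar\tau+b\gamma)\ge ch$ and $\cN^2=\nu(\bar\tau)/\bar\tau^2\ge\frac12$. We claim that each subword $B$ of $W^0$, of order $-2m$, satisfies
\begin{equation}
\|y^\alpha B\bd\|_{2m-2d}\lesssim\Lambda^{|\alpha|}\cN,\qquad |\alpha|\le2,
\label{moments}
\end{equation}
and that the same holds for $B^*$.

Let $\bar R=(K_0^0-i\bar\tau)^{-1}$ and $\bar S=(K_0^0+M)^{-1}$. All factors of $B$ are functions of $|P|^2$. As such they satisfy $|R^0|\lesssim|\bar R|$ and $|B|\lesssim|\bar R|\bar S^{m-1}$. The identity $\bar R\bar S^{-1}=1+(M+i\bar\tau)\bar R$ gives
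\[
\|\bar R\bar S^{d-2}\bd\|\le C\|\bar R\bar S^d\bd\|+C\le C\cN .
\]

We have $y^\alpha B\bd=(\ad_y^\alpha B)\bd$, and we estimate this in two ways. First, $[y_j,K^0_{t,s}]\in h\cD^1$ and $[y_j,Z^0]\in h\epsilon\cD^1$. If $B$ contains $R^0$, move this factor to the right end and expand the commutators as in (\ref{double}). We get (\ref{moments}) with $h/\bar\tau$ in place of $\Lambda$. If $B$ contains no $R^0$, the bound is $Ch^{|\alpha|}$.

Second, let $\gamma>0$. By (\ref{corrected}), $\hat y_j=y_j-\mu^{-1}X_j\cdot P$ commutes with $P$, where $X_j$ is a constant vector with $|X_j|\le\gamma^{-1}$. So $\ad_y^\alpha B$ is a combination of operators $P^{\alpha'}BP^{\alpha''}$, $|\alpha'|+|\alpha''|\le2$, with coefficients $O((\mu\gamma)^{-|\alpha|})$. An operator $T$ which commutes with the magnetic translations satisfies $|T(y,0)|=|T(0,-y)|$, and hence $\|T\bd\|=\|T^*\bd\|$. This lets us move $P^{\alpha''}$ to the left:
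\[
\|P^{\alpha'}BP^{\alpha''}\bd\|_{2m-2d}\le C\|\bar S^{d-m-1}B^*\bd\|\lesssim\cN .
\]
Since $\Lambda\asymp\min\bigl(h/\bar\tau,1/(\mu\gamma)\bigr)$, the claim follows.

\smallskip\noindent
(iii) \emph{Successive approximations.} Telescope $W-W^0$ from the left, using $R-R^0=-R^0(K-K^0)R$ and the same identity for $S$. Then telescope the remaining non-frozen part from the right, using $R-R^0=-R(K-K^0)R^0$. We obtain a finite sum of terms
\[
\pm B_1\Delta B_2\qquad\text{and}\qquad\pm B_1\Delta\,W'\Delta'B_2 .
\]
Here $B_1,B_2$ are subwords of $W^0$, and $W'$ is a subword of $W$. Each of $\Delta,\Delta'$ is $K_{t,s}-K^0_{t,s}$ or $Z-Z^0$, so it splits as $\Delta_1+\Delta_2$ with the properties in the statement. Every term has total order $-4d-2$, which is enough for the pairings below.

The reflection fixes $\bd$ and commutes with $B_1,B_2$. Hence $\langle B_1\Delta_1B_2\bd,\bd\rangle=0$. By (\ref{moments}),
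\[
|\langle\Delta_2B_2\bd,B_1^*\bd\rangle|\lesssim\frac{\Lambda^2}{L^2}\cN^2,\qquad
|\langle W'\Delta'B_2\bd,\Delta^*B_1^*\bd\rangle|\lesssim\frac1{\bar\tau}\Bigl(\frac\Lambda L\cN\Bigr)^2 .
\]
The factor $s^N$ in (\ref{stokes}) absorbs the negative powers of $s$. Therefore
\begin{equation}
\Bigl|\int\chi(t)\bigl(G_t(z)-G_t^0(z)\bigr)dt\Bigr|\le\frac{Ch^2\nu(\bar\tau)}{L^2(\bar\tau+b\gamma)^2\bar\tau^3}.
\label{Gdiff}
\end{equation}
By complex conjugation this holds also for $\operatorname{Im}z<0$. The proof allows any $\chi$ supported in $(-1,1)$.

\smallskip\noindent
(iv) \emph{Conclusion.} For $\lambda\ge0$ the function $\lambda_t=e^{\epsilon t}\lambda-e^{-\epsilon t}$ has derivative comparable to $\epsilon(1+\lambda)$. So
\[
\int_{-1}^1\frac{\eta^2\,dt}{\lambda_t^2+\eta^2}\le C\,\frac\eta\epsilon\,\frac{\epsilon^2}{\lambda_0^2+\epsilon^2},
\qquad\text{and hence}\qquad
\int_{-1}^1\sigma_t^0(\eta)\,dt\le C\frac\eta\epsilon\nu(\epsilon).
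\]
Apply (\ref{Gdiff}) at $z=i\eta$, with $\chi\ge0$ equal to $1$ on $[-\frac12,\frac12]$. Its right-hand side is at most $C\cP/\epsilon$. This gives the second estimate in (\ref{avg}). For the first, insert (\ref{Gdiff}) into (\ref{pleijel}) and let $\eta\to0$.
\end{proof}

\subsection{General estimate}

Let $\cU$ be a neighbourhood of $\supp\psi$ whose closure lies in the interior of $\cK$. Let $\nu(x,\tau)$ be the function $\nu$ for the constant field $\Phi(x)$. Put
\[
L(x)=\max\bigl(\gamma(x),\mu^{-1/2}\bigr),\qquad
\cZ=\{x\in\cU:\ \mu L^3\ell^4\le C_1h\},
\]
where $C_1$ is a large constant.

\begin{proposition}\label{general}
For arbitrary $g$, $A$ and $V$ with $V>0$ on $\cK$,
\begin{equation}
h^d\cR\le C\mes\cZ+C\int_{\cU\setminus\cZ}\min(1,\varrho)\,dx,
\label{gen}
\end{equation}
where
\begin{equation}
\varrho(x)=\frac{h\,\nu(x,\ell^2)}{\mu L^3\ell^4}+\int_{\ell^2}^\infty\frac{h^2\nu(x,\tau)\,d\tau}{L^2(\tau+b\gamma)^2\tau^3}.
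\label{rho}
\end{equation}
\end{proposition}

\begin{proof}
(i) On $\{\ell=0\}$ use (\ref{trivial}). On $\{\ell>0\}$ take a Whitney partition $\psi=\sum_\iota\psi_\iota$. Here $\psi_\iota$ is smooth at scale $\ell=\ell(\bar x_\iota)$ and supported in $B(\bar x_\iota,c\ell/4)$. The balls $B(\bar x_\iota,c\ell)$ lie in $\cU$ and overlap boundedly.

Fix $\iota$. Let $J_t$ be the Jacobian of the flow in Proposition \ref{flow}, and let $\chi_0\in C_0^\infty(-\frac12,\frac12)$ have integral $1$. For $\mathsf d(x)=e(x,x,0)-\MW(x)$ we have
\begin{equation}
\int\psi_\iota\,\mathsf d\,dx=\int\Bigl(\int\chi_0(t)\psi_\iota(x_t)J_t(x)\,\mathsf d(x_t)\,dt\Bigr)dx .
\label{flowavg}
\end{equation}
The inner integral is $O(h^{-d})$. It remains to bound it by $Ch^{-d}\varrho(x)$ for a fixed $x\notin\cZ$.

\smallskip\noindent
(ii) Introduce coordinates by $y\mapsto x_t+T_ty$, where $T_t=e^{-\epsilon t}E(x_t)O_t$. Let $F_t(y)$ be the field in these coordinates. By (\ref{conj}), $F_t(0)=\Phi:=\Phi(x)$ for all $t$, and the $t$-derivatives of $F_t$ are $O(\ell)$ in $C^\infty$. Let $\mathsf a_t=O(|y|^2)$ be the primitive of $F_t-\Phi$ given by Poincar\'e's formula. Let $P$ correspond to the constant field $\Phi$.

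In the \emph{inner zone} $\gamma<\mu^{-1/2}$ we only change the gauge, so that the momenta become $P-\mu\mathsf a_t$. Note that $\mu\mathsf a_t$ is a uniformly smooth function of $y/L$ which vanishes to second order at $0$.

In the \emph{outer zone} $\gamma\ge\mu^{-1/2}$ we first make the field constant by Moser's method \cite{Mo}. That is, we integrate over $0\le s\le1$ the vector field $v_s$ defined by
\[
\iota_{v_s}\bigl(\Phi+s(F_t-\Phi)\bigr)=-\mathsf a_t .
\]
Since $|\Phi^{-1}|=\gamma^{-1}$, the rescaled field $\gamma^{-1}v_s(\gamma y)$ is uniformly smooth for $|y|\le c$. It vanishes to second order at $0$, and its $t$-derivatives are $O(\ell)$. So the resulting diffeomorphism is smooth at scale $\gamma=L$ and tangent to the identity at $0$. We let it act unitarily, and change the gauge so that the momenta become $P$.

In both zones, $e^{-\epsilon t}V(x_t)^{-1}H$ becomes an operator $\tilde K_t$ which for $|y|\le cL$ has the form
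\[
\sum_{j,k}P_j\mathsf g^{jk}P_k+\sum_j(\mathsf c^jP_j+P_j\mathsf c^j)-\mathsf v+\frac{h^2}{L^2}\,\mathsf q .
\]
The coefficients are uniformly smooth functions of $(t,y/L)$, with $t$-derivatives $O(\ell)$. At $y=0$ we have $\mathsf g=e^{\epsilon t}I$ and $\mathsf v=e^{-\epsilon t}$, and $\mathsf c$ vanishes to second order. Moreover,
\begin{equation}
\tilde\n_t-\n_t^0=h^d|\det T_t|\,\mathsf d(x_t).
\label{ident}
\end{equation}

\smallskip\noindent
(iii) Put $\rho=c_1\ell L$ and $\eta=h/(\mu L^3\ell^2)$. Since $x\notin\cZ$, we have $\ell^4\ge cC_1h^2/L^2$. So $\rho\ge h$ and $\eta\le\epsilon$ if $C_1$ is large.

Multiply $\mathsf g-\mathsf g(0)$, $\mathsf c$, $\mathsf v-\mathsf v(0)$ and $\mathsf q$ by an even cut-off function at scale $\rho$, equal to $1$ in $B(0,4\rho)$. This defines model operators $K_t\in\cD_\rho^2$ with
\[
\partial_t^j(K_t-K_t^0)\in\frac{\ell\rho}L\,\cD^2=c_1\ell^2\,\cD^2\qquad(j\ge1).
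\]
Hence the family is $\epsilon$-monotone if $c_1$ is small compared with $c'$. It satisfies the assumptions of Proposition \ref{average}: $\Delta_1$ comes from the linear Taylor terms of $\mathsf g$ and $\mathsf v$, and $\Delta_2$ is the rest.

Apply Proposition \ref{local}, case (a) in the inner zone and case (b) in the outer zone. It gives $|\tilde\n_t-\n_t|\le C(\sigma_t(\eta)+\eta)$. By (\ref{ident}) and (\ref{avg}), the inner integral in (\ref{flowavg}) is at most
\[
Ch^{-d}\Bigl(\frac\eta\epsilon\nu(x,\epsilon)+\cP\Bigr)\le Ch^{-d}\varrho(x).\qedhere
\]
\end{proof}

\subsection{Full-rank case}\label{full}

In this subsection $\gamma\ge c$ near the closure of $\cU$, so $L\asymp1$. By (\ref{nu}) and $h^2/b=h/\mu$ we have $\varrho\le Ch\mu^{-1}\ell^{-4}$. Thus, without any genericity,
\begin{equation}
\cR\le Ch^{-d}\int_\cU\min\Bigl(1,\frac h{\mu\ell^4}\Bigr)dx .
\end{equation}
If $d\ge8$, then $r+1>4$, and $\ell^{-4}$ is integrable by (\ref{mes1}). This proves (\ref{sharp}) for generic data. For $d=6$ we would lose a logarithm, and we recover it by improving (\ref{nu}) on average.

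\begin{proposition}\label{six}
Let $d=6$, and let the conclusions of Propositions \ref{measure} and \ref{hessian} hold. Then for $\tau\le1$
\[
\mathcal J(\tau):=\int_{\cU\cap\{\ell^2\le\tau\}}\nu(x,\tau)\,dx\le C\tau^2\bigl(\tau+b\tau^{1/60}\bigr).
\]
\end{proposition}

\begin{proof}
By (\ref{nu}) and (\ref{mes1}) we may assume that $\tau=\delta^2$ is small and $\tau\le b$. The Landau levels are $\sum_jI_j\phi_j-1$, where $I_j\in b(2\bZ_{\ge0}+1)$. Each has mass $O(b^3)$, and those above $1$ contribute $O(\tau^2)$. Summing over $I_1$, we get
\[
\nu(x,\tau)\le C\tau+Cb^3\sum_{I_2,I_3\le C}m(x),
\]
where
\[
m=\frac{\tau^2}{\tau^2+\dist(U,b\bZ)^2},\qquad U=\frac{1-I_2\phi_2-I_3\phi_3}{\phi_1}.
\]
There are $O(b^{-2})$ pairs $(I_2,I_3)$. So it suffices to prove, for each of them,
\begin{equation}
\int_{\cU\cap\{\ell\le\delta\}}m\,dx\le C\delta^4\bigl(\tau/b+\delta^{1/30}\bigr).
\label{goal}
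\end{equation}

Put $\beta_0=\delta^{1/30}$ and $\varsigma=\delta^{9/10}$. Cover the domain of integration by boundedly overlapping balls of radius $\delta$. By (\ref{mes1}) their total measure is $O(\delta^4)$, and those which meet $\{\beta\le\beta_0\}$ have total measure $O(\delta^4\beta_0)$. On the other balls $|\partial^\alpha U|\le C\beta_0^{1-|\alpha|}$ for $|\alpha|\ge1$. So on each of them $\nabla U$ varies by $o(\varsigma)$.

Suppose that $\varsigma'=|\nabla U|\ge\varsigma$ at the centre of such a ball. On each chord in the direction of this gradient, $U$ is monotone with derivative comparable to $\varsigma'$. Its nearest point of $b\bZ$ takes $O(1+\varsigma'\delta/b)$ values, and each contributes $O(\tau/\varsigma')$ to the integral of $m$. So the mean of $m$ over the ball is $O(\delta^{1/10}+\tau/b)$.

The remaining balls lie in the set $\{\beta\ge\beta_0,\ |\nabla U|\le2\varsigma\}$. At a point $x_0$ of this set put $I=(U(x_0),I_2,I_3)$. Then $|I|\asymp1$ and
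\[
I\cdot\phi-1=\phi_1\,(U(x_0)-U).
\]
By Proposition \ref{hessian}, $|\Hess U(x_0)v|\ge c|v|$ for $v$ in a five-dimensional subspace. In a ball of radius $c'\beta_0^2$ about $x_0$ the Hessian changes by at most $c/2$. So in this ball the sections of $\{|\nabla U|\le2\varsigma\}$ parallel to that subspace have diameter $O(\varsigma)$. The set is covered by $O(\beta_0^{-12})$ such balls. Hence its measure is $O(\varsigma^5\beta_0^{-10})=O(\delta^{4+1/6})$. This proves (\ref{goal}).
\end{proof}

Now let $d=6$ in (\ref{gen}). By (\ref{mes1}), $\mes\cZ\le Ch/\mu$. The first term of (\ref{rho}) contributes at most
\[
C\frac h\mu\Bigl(1+\sum_{n\ge0}4^n\mathcal J(2^{-n})\Bigr)\le C\frac h\mu .
\]
By Fubini's theorem the second contributes at most
\[
Ch^2+Ch^2\int_0^1\frac{\mathcal J(\tau)\,d\tau}{(\tau+b)^2\tau^3}
\le Ch^2+Ch^2\int_0^1\Bigl(\frac1{(\tau+b)^2}+\frac{\tau^{1/60}}{b\tau}\Bigr)d\tau\le C\frac h\mu .
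\]
This completes the proof of Theorem \ref{main} for $V>0$.

\section{Degenerating magnetic field}

\subsection{Generic case. I}

\begin{proof}[Proof of Theorem \ref{degen}(i)]
By (\ref{nu}) and $\gamma\le L$,
\[
\varrho\le\frac{Ch}{\mu L^3\ell^2}+\frac{Ch^2}{L^2\ell^6}.
\]
Split $\cU$ into the zones $\{\bar L\le L<2\bar L\}$, where $\bar L=2^n\mu^{-1/2}$ and $n\ge0$. Since $\beta\le\gamma$ and $r\ge3$, the part of such a zone where $\ell\le\delta$ has measure $O(\bar L\delta^4)$ by (\ref{mes1}).

So $\cZ$ and the first term above each contribute $O(h\mu^{-1}\bar L^{-2})$ to (\ref{gen}). The second term, truncated at $1$, contributes $O(\bar L(h/\bar L)^{4/3})$. Summing over $n$, we get
\[
h^d\cR\le C\bigl(h+h^{4/3}\mu^{1/6}\bigr)\le Ch .\qedhere
\]
\end{proof}

\subsection{Monotone case}

\begin{proof}[Proof of Theorem \ref{monothm}]
By (\ref{trivial}) we may assume that $h$ is small. By a partition of unity we may assume that (\ref{mono}) holds, with the same $X$ and $\kappa$, in a neighbourhood of $\supp\psi$. Let $\varphi_t$ be the flow of $\epsilon X$, where now $\epsilon>0$ is a small constant. We use (\ref{flowavg}) with $\psi_\iota=\psi$ and $x_t=\varphi_t(x)$.

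Fix $x$. Let $\tilde K_t$ be $e^{-\kappa\epsilon t}H$, written in the coordinates $y\mapsto\varphi_t(x+y)$ for $|y|\le5\rho$, where $\rho$ is a small constant. Since $\varphi_t$ preserves $F$, after a gauge transformation the momenta are $P=P^0-\mu\mathsf a$ for all $t$. Here $P^0$ corresponds to the constant field $F(x)$, and $\mathsf a=O(|y|^2)$.

Cut off $\mathsf a$ and the variations of the other coefficients outside $B(0,4\rho)$, as before. We obtain model operators $K_t$. Let $K_t^0$ be the operators with the metric, field and potential frozen at $y=0$. By (\ref{mono}) both families are $\epsilon$-monotone, with respect to $P$ and $P^0$ respectively. Also $\tilde\n_t-\n_t^0=h^dJ_t\,\mathsf d(x_t)$.

Step (i) in the proof of Proposition \ref{average} applies to both families. Now $\bar\tau\asymp1$, so all words have norm $\lesssim1$. Formula (\ref{stokes}), with $P^\alpha\bd$ in place of $\bd$, gives
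\begin{equation}
\int_{-1/2}^{1/2}\sigma_t^*(\eta)\,dt\le C\eta ,
\label{wegner}
\end{equation}
and likewise for $K^0_t$.

By Taylor's formula and $\mu h\le C_0$, we can write $K_t-K_t^0=\Delta_1+\Delta_2$. These are second order operators in $P^0$, and $\Delta_1$ anticommutes with the reflection. The coefficients of $\Delta_j$, with all their derivatives $\partial_t^n(h\partial_y)^\alpha$, are $O\bigl(h^j(1+|y|/h)^{2j}\bigr)$.

For a frozen subword $B$ of order $-2m$, expanding $\ad_y^\alpha B$ gives
\[
\|(y/h)^\alpha B\bd\|_{2m-2d}\le C_\alpha s^{-2-|\alpha|}\qquad\text{for all }\alpha .
\]
Passing from the norm $\|\cdot\|_n$ for $P^0$ to that for $P$ costs at most the weight $(1+|y/h|^2)^{|n|}$. Only finitely many $n$, depending on $d$, are needed. Hence in step (iii) the vectors $\Delta'B_2\bd$ and $\Delta^*B_1^*\bd$ have norms $\lesssim h$, and $\Delta_2B_2\bd$ has norm $\lesssim h^2$. The terms with $\Delta_1$ vanish as before. So the left-hand side of (\ref{Gdiff}) is $O(h^2)$. By (\ref{pleijel}) and (\ref{wegner}),
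\[
\Bigl|\int\chi(t)(\n_t-\n_t^0)\,dt\Bigr|\le Ch^2 .
\]

By Proposition \ref{local} and (\ref{wegner}), the inner integral in (\ref{flowavg}) is $O\bigl(h^{-d}(\eta+h^2)\bigr)$. Case (c) allows $\eta=h(1+\mu\det F(x))^{-2/3}$. Away from $\Sigma$, case (b) allows $\eta\asymp h/\mu$. In both cases $h^2\le C\eta$.
\end{proof}

\subsection{Generic case. II}

\begin{proof}[Proof of Theorem \ref{degen}(ii)]
Let $\Sigma'$ be the closed set of points of $\Sigma\cap\bar B(0,\frac12)$ at which $H$ is not monotone. For almost all $(p,l)$ the generic properties of Section 1 hold on $\cK=\bar B(0,\frac34)$. Then (\ref{mes2}) shows that the integral in (\ref{detest}) is $O(\mu^{-1/2})$. Using Theorem \ref{monothm} near $\Sigma$ and subsection \ref{full} away from it, we obtain (\ref{half}). It remains to show that $\Sigma'$ is a null set.

Call $x\in\Sigma$ \emph{ordinary} if $0<f_2<\dots<f_r$ and $\nabla\Pf F$ has a nonzero projection on each of the $r$ invariant planes of $gF$. This does not depend on $l$. By (\ref{onto}), the other points of $\Sigma$ correspond to a semialgebraic set of codimension at least $2$ in $J$. So for almost every $p$ they lie in finitely many submanifolds of dimension at most $d-2$.

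Near an ordinary point, Martinet's theorem \cite{Ma} gives coordinates centred there in which
\[
F=x_1\,dx_1\wedge dx_2+dx_3\wedge dx_4+\dots+dx_{d-1}\wedge dx_d .
\]
This form is preserved by $\partial_2,\dots,\partial_d$. It is also preserved by fields vanishing at $0$ with the following linear parts: the linear symplectic fields in $(x_3,\dots,x_d)$, the field $x_1\partial_1-2x_2\partial_2$, and the fields $x_j\partial_2$ with $j\ne2$. The last ones come from multiples of the Hamiltonians $x_1^2x_j$. These linear parts span a space of dimension
\[
(r-1)(2r-1)+1+(d-1)=2r^2-r+1 .
\]
No nonzero element of this space preserves $g(0)$. Indeed, such an element would rotate each invariant plane and annihilate $\nabla\Pf F$. So the corresponding tensors $\mathcal L_Xg(0)$ fill a subspace $\mathcal T$ of codimension $d-1$ in the space of symmetric matrices.

If $g(0)\in\mathcal T$, then $H$ is monotone at $0$ for every $l$. Otherwise $\mathcal T+\bR g(0)$ has codimension $d-2$, so it contains $\mathcal L_Xg(0)$ for some nonzero combination $X$ of $\partial_2,\dots,\partial_d$. Correcting $X$ by a field which vanishes at $0$, we get
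\[
\mathcal L_XF=0,\qquad X(0)\ne0,\qquad \mathcal L_Xg(0)=\kappa g(0).
\]
Then (\ref{mono}) can be satisfied with $X$ or $-X$, unless $X(\log V+l)(0)=\kappa$. This excludes only a hyperplane of functions $l$. By Fubini's theorem, for almost every $l$ the operator is monotone at almost every ordinary point.
\end{proof}

\section{Generalizations}

\subsection{Vanishing $V$}

We now finish the proof of Theorem \ref{main}. At a point where $V<0$, condition (\ref{mono}) holds with $X=0$ and $\kappa=-1$. At a point where $V=0$ we have $\nabla V\ne0$. Since $F$ is invertible, there is a function whose Hamiltonian field satisfies $XV<0$ at this point. Then (\ref{mono}) holds when $-\kappa$ is large.

The same Hamiltonian functions and numbers $\kappa$ work at nearby points and for nearby data. So Theorem \ref{monothm} gives (\ref{sharp}) in a fixed neighbourhood of $\{V\le0\}\cap\bar B(0,\frac12)$, for all data close to the given ones. On the rest of the ball $V$ is bounded away from $0$, and subsection \ref{full} applies. A partition of unity completes the proof.\qed

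\subsection{Closed manifolds}\label{closed}

The proofs do not change if $h^2$ times a smooth function is added to $H$. So they apply to the Bochner Laplacian on the $k$-th power of a Hermitian line bundle over a closed Riemannian manifold. Let $N_k(\lambda)$ count its eigenvalues below $\lambda$. Take $V=1$, $h=\lambda^{-1/2}$ and $\mu=kh$ in finitely many charts. We obtain the following.

\begin{corollary}
Let the dimension be $2r\ge6$, and let $c>0$. Among the unitary connections with non-degenerate curvature there is an open dense set for which
\[
N_k(\lambda)=\Bigl(\frac k{2\pi}\Bigr)^r\int\#\Bigl\{\alpha\in\bZ_{\ge0}^r:\ k\sum_j(2\alpha_j+1)f_j<\lambda\Bigr\}f_1\cdots f_r\,d{\rm vol}+O\Bigl(\frac{\lambda^r}k\Bigr)
\]
as $k\to\infty$, uniformly for $ck\le\lambda\le k^2$.
\end{corollary}

For $\lambda\asymp k$ this is Demailly's formula \cite{De} with $O(k^{r-1})$ in place of $o(k^r)$. When $\lambda/k$ lies in a gap between Landau levels, see \cite{Ch}.

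This order is attained on an open set of connections. Take the product of $r$ equal round spheres with the standard bundles of degree one, so that all $f_j$ equal a constant $f$. Let $\lambda=(r+1)fk$. For large $k$ we have $N_k(\lambda)=(k+1)^r$, while the main term is $k^r$. By Moser's theorem a small change of the connection is equivalent to a small change of the metric. By the minimax principle this does not change $N_k(\lambda)$. The main term does not change either, since it is the symplectic volume.

\subsection{Remark about the rest of the conjecture}

Together with Ivrii's results for $d=2,4$, Theorem \ref{main} settles the full-rank statement of the conjecture in every even dimension, for operators bounded below. The statement for degenerating fields is not completely proved here. Near $\Sigma'$ we obtain $O(h^{1-d})$, which exceeds the conjectured bound by the factor $\mu^{1/2}$. We have also not treated part (ii) of \cite[Conjecture 1]{I3}, in which the field is generic and $V$ may then be chosen arbitrarily.

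\end{document}
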